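\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\title[A short proof of the equivalence of SHE and KPZ fluctuations]{A short proof of the equivalence of SHE and KPZ fluctuations in subcritical weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the discretizations of the stochastic heat equation (SHE) and of the KPZ equation given by the directed polymer in dimension $d\geq 3$. Junk and Nakajima proved that, in subcritical weak disorder, the two fluctuation fields differ by a polynomially smaller amount than their own size. We give a short proof of their theorem, which also yields a bound in $L^1$ with an explicit exponent. The idea is to integrate out the early part of the environment by a resampling inequality. What remains is a linear statistic of the SHE against a deterministic kernel of total mass zero, and a quadratic remainder. The proof uses no local limit theorem for the polymer and no covariance estimate.
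\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The KPZ equation \cite{KPZ} and the multiplicative stochastic heat equation,
\[
\partial_t h=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\beta\dot W,
\qquad
\partial_t u=\tfrac12\Delta u+\beta u\dot W,
\]
are formally linked by $h=\log u$. In dimension $d\geq3$ both are ill-posed, and one studies lattice versions of them instead. When the noise is weak, large-scale averages of $u$ and of $\log u$ obey a law of large numbers. Junk and Nakajima \cite{JN} showed that the fluctuations of these two averages agree to leading order, even when the second moment of $u$ diverges. This is not a pointwise statement, since $u-1-\log u$ is of order one at each site. The aim of this paper is to prove their theorem by a short argument that starts from the definitions.

\subsection{The directed polymer model}
Throughout, $d\geq3$ and $\beta\geq0$. The environment $(\omega_{k,y})_{k\geq1,y\in\Z^d}$ is i.i.d.\ under $\P$, with $\E[e^{t|\omega_{1,0}|}]<\infty$ for all $t\geq0$. Let $(X_k)_{k\geq0}$ be the simple random walk started at $0$, with law $P$ and expectation $E$. The weights and the \emph{partition functions} are
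\[
\eta_{k,y}\coloneqq\frac{e^{\beta\omega_{k,y}}}{\E[e^{\beta\omega_{k,y}}]},\qquad
Z_n^x\coloneqq E\Big[\prod_{k=1}^n\eta_{k,x+X_k}\Big],\qquad Z_n\coloneqq Z_n^0 .
\]
The sequence $(Z_n)_{n\geq0}$ is a positive martingale of mean one. Its integrability is measured by
\[
p^*(\beta)\coloneqq\sup\Big\{p\geq1\colon\sup_n\E[Z_n^p]<\infty\Big\}.
\]
We work under the two hypotheses of \cite{JN}. The first is \emph{subcritical weak disorder},
\begin{equation}\tag{SWD}\label{eq:SWD}
p^*(\beta)>1+\frac2d .
\end{equation}
By recent work of Junk and Lacoin \cite[Proposition 1.1]{JLnear}, this holds for every $\beta$ strictly below the critical point of the weak disorder phase, when that point is finite. The second hypothesis is convex concentration: there are $C>0$ and $\gamma\in(1,2]$ such that, for every $m$, every vector $\omega$ of $m$ distinct coordinates of the environment, and every convex $1$-Lipschitz function $\Gamma\colon\R^m\to\R$,
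\begin{equation}\tag{CONC}\label{eq:CONC}
\P\big(|\Gamma(\omega)-\E[\Gamma(\omega)]|>t\big)\leq Ce^{-t^\gamma/C}\qquad\text{for all }t>0.
\end{equation}
Bounded and Gaussian environments are examples, see \cite{L01}.

\subsection{Relation between the polymer model and KPZ/SHE}
Let $Q$ be the transition matrix of the walk. After reversing time, $(Z_n^x)_{x\in\Z^d}$ has the law of $u_n$, where $u_0\equiv1$ and
\[
u_{k+1}-u_k=(Q-I)u_k+Q\big((\eta_{k+1,\cdot}-1)u_k\big).
\]
Thus $Z_n^x$ is a discrete SHE, and $\log Z_n^x$ plays the role of the KPZ solution. For a bounded, compactly supported $f\colon\R^d\to\R$, put $f_n(x)\coloneqq n^{-d/2}f(x/\sqrt n)$. The two fluctuation fields are
\[
S_n(f)\coloneqq\sum_{x\in\Z^d}f_n(x)(Z_n^x-1),\qquad
K_n(f)\coloneqq\sum_{x\in\Z^d}f_n(x)\big(\log Z_n^x-\E[\log Z_n]\big).
\]
Their size is described by
\begin{equation}\label{eq:xi}
q\coloneqq p^*(\beta)\wedge2,\qquad \xi\coloneqq\frac d2-\frac{d+2}{2q}.
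\end{equation}
Note that $q\xi=\frac d2(q-1)-1$, which is positive under \eqref{eq:SWD}. The next statement is background only and is not used in the proofs.

\begin{thmx}\label{thmx:known}
Assume \eqref{eq:SWD} and that $\eta_{1,0}$ is not constant. Let $f\not\equiv0$ be continuous with compact support.
\begin{enumerate}
\item[(i)] If $p^*(\beta)>2$, then $n^\xi S_n(f)$ and $n^\xi K_n(f)$ have the same Gaussian limit in law.
\item[(ii)] For each $\eps>0$, the probability that $n^{-\xi-\eps}\leq|S_n(f)|\leq n^{-\xi+\eps}$ tends to one.
\end{enumerate}
\end{thmx}

Part (i) is due to Lygkonis and Zygouras \cite{LZ}; see \cite{DGRZ,CNN} for continuous models. Part (ii) was proved by Junk \cite{J22} and extended to general environments in \cite{JLtail}.

\subsection{The main result}

\begin{thm}\label{thm:main}
Assume \eqref{eq:SWD} and \eqref{eq:CONC}, and let
\[
0<\eps<\eps_0\coloneqq\frac{(q-1)\xi}{1+2q\xi}.
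\]
For every bounded, compactly supported $f\colon\R^d\to\R$ there is $C>0$ such that, for all $n\geq1$,
\begin{equation}\label{eq:L1}
\E|S_n(f)-K_n(f)|\leq Cn^{-\xi-\eps}.
\end{equation}
Moreover,
\begin{equation}\label{eq:prob}
\lim_{n\to\infty}\P\big(|S_n(f)-K_n(f)|\geq n^{-\xi-\eps}\big)=0.
\end{equation}
\end{thm}

The main theorem of \cite{JN} is \eqref{eq:prob} for continuous $f$ and some unspecified $\eps(\beta)>0$.

\begin{rem}
Hypothesis \eqref{eq:CONC} is needed only to bound the negative moments of $Z_n$ in Lemma~\ref{lem:neg}. We do not claim that $\eps_0$ is optimal.
\end{rem}

\subsection{Discussion of earlier work}
The proof in \cite{JN} compares both fields with a third one, a martingale built from backward partition functions. This requires a factorization of point-to-point partition functions and of the polymer measure, which rests on the local limit theorem of \cite{Jlocal} and on estimates for random walk bridges. The early times are treated through the Doob decomposition of $\log Z_n$, whose previsible part is split into three time regimes and calls for space-time covariance bounds. Junk and Lacoin \cite{JLlocal} have since simplified the proof of the local limit theorem. We know of no other proof of the comparison itself beyond the $L^2$-regime.

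None of these steps is needed below. The new point is to apply a resampling inequality of Efron--Stein type \cite{ES} to the whole difference $S_n(f)-K_n(f)$, but only in the early coordinates. After that, the polymer endpoint measure appears only through its expectation. All we need to know about this expectation is that it is a probability measure of diffusive width.

Several other ideas are borrowed. Splitting off an initial factor of $Z_n$ and linearizing the logarithm of the rest is the approach of \cite{CSZ,LZ}, and Gaussian functional inequalities were applied to this problem at small $\beta$ in \cite{DGRZ}. From \cite{JN,J22} we take the use of $L^p$ martingale inequalities with $p<2$ and the summation over starting points by time reversal. The cut at a time $n^{1-\delta}$, the union bound on inverse partition functions, and the observation that the late quadratic remainder needs no cancellation also come from \cite{JN}.

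The conclusions of our two auxiliary results are known, and we prove them to keep the paper self-contained. Proposition~\ref{prop:decay} follows from the stronger pointwise bounds of \cite{Jlocal,JLlocal}. Our proof is a reduced form of an idea of \cite{Jlocal}, namely to let the polymer spread for a long fixed time before expanding; a different recursion is used in \cite{JLlocal}. Lemma~\ref{lem:neg} is proved in \cite{JN}, and we use the same convexity method, which goes back to \cite{CH,L01,CTT}.

\subsection{Further notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, $|\cdot|_p$ for that of $\ell^p(\Z^d)$, and $|\cdot|$ for the Euclidean norm. Let $p_k(y)\coloneqq P(X_k=y)$, so that $gQ^k=g*p_k$ for a row vector $g$. For $0\leq m\leq n$, set
\[
W_{m,n}(x,y)\coloneqq E\Big[\prod_{k=m+1}^n\eta_{k,x+X_{k-m}}\mathbf 1_{\{x+X_{n-m}=y\}}\Big],\qquad
Z_{m,n}^x\coloneqq\sum_yW_{m,n}(x,y).
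\]
As matrices, $W_{0,n}=W_{0,m}W_{m,n}$. The two factors are independent, and $W_{m,n}$ has the law of $W_{0,n-m}$. We abbreviate $W_n\coloneqq W_{0,n}(0,\cdot)$, so that $|W_n|_1=Z_n$ and $\E[W_n]=p_n$.

Constants $C$ may depend on $d$, $\beta$, $f$, the law of the environment and the exponents in use, but never on times or sites. If $\eta_{1,0}$ is constant, then $S_n(f)=K_n(f)=0$. We exclude this case from now on.

\subsection{Structure of the approximation}
Let $\phi(z)\coloneqq z-1-\log z\geq0$. Since $\E[Z_n]=1$,
\[
S_n(f)-K_n(f)=F-\E[F],\qquad\text{where }F\coloneqq\sum_xf_n(x)\phi(Z_n^x).
\]
Fix $1\leq\ell\leq n$ and let $\G\coloneqq\sigma(\omega_{k,y}\colon k>\ell,\ y\in\Z^d)$. We compute $\E[F\,|\,\G]$. With $V^x\coloneqq Z_n^x/Z_\ell^x$, we have the identity
\[
\phi(Z_n^x)=\phi(Z_\ell^x)+(Z_\ell^x-1)(V^x-1)+\phi(V^x).
\]
The first term is independent of $\G$. Since $Z_n^x=\sum_yW_{0,\ell}(x,y)Z_{\ell,n}^y$, the second term equals
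\[
\sum_y\Big(W_{0,\ell}(x,y)-\frac{W_{0,\ell}(x,y)}{Z_\ell^x}\Big)(Z_{\ell,n}^y-1).
\]
It is centered, and conditioning on $\G$ replaces the first bracket by its mean $\nu(y-x)$, where
\[
\nu\coloneqq p_\ell-\bar\mu,\qquad\bar\mu(y)\coloneqq\E[W_\ell(y)/Z_\ell].
\]
Therefore
\begin{equation}\label{eq:decomp}
S_n(f)-K_n(f)=A+B+R,
\end{equation}
where
\begin{align*}
A&\coloneqq F-\E[F\,|\,\G],\\
B&\coloneqq\sum_y(f_n*\nu)(y)\,(Z_{\ell,n}^y-1),\\
R&\coloneqq\sum_xf_n(x)\big(\E[\phi(V^x)\,|\,\G]-\E[\phi(V^x)]\big).
\end{align*}
The term $A$ is small because it comes from only $\ell$ of the $n$ time steps. The term $B$ is small because $\nu$ has total mass zero, and $R$ is small because $\phi$ vanishes to second order at $1$.

\begin{prop}\label{prop:key}
Assume \eqref{eq:SWD} and \eqref{eq:CONC}. For every $\kappa>0$ there is $C>0$ such that, for all $1\leq\ell\leq n$,
\begin{align}
\E|A|&\leq Cn^{-\xi+\kappa}(\ell/n)^{1/2},\label{eq:A}\\
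\E|B|&\leq Cn^{-\xi+\kappa}(\ell/n)^{1/2},\label{eq:B}\\
\E|R|&\leq C\ell^{-q\xi+\kappa}.\label{eq:R}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:key}]
We have $\eps_0\in(0,\frac12)$ and $(1-2\eps_0)q\xi=\xi+\eps_0$. With $\ell\coloneqq\lceil n^{1-2\eps_0}\rceil$ and $\kappa\coloneqq\eps_0-\eps$, each of the three bounds is at most $Cn^{-\xi-\eps}$, so \eqref{eq:decomp} gives \eqref{eq:L1}. For \eqref{eq:prob}, apply \eqref{eq:L1} with some $\eps'\in(\eps,\eps_0)$ and use Markov's inequality.
\end{proof}

\subsection{Outline}
Section~\ref{sec:prel} contains the classical tools and an estimate for linear statistics. In Section~\ref{sec:approx} we bound the speed of convergence of $Z_n$, and in Section~\ref{sec:neg} its negative moments. Proposition~\ref{prop:key} is proved in Section~\ref{sec:kpz}.

\section{Preliminaries}\label{sec:prel}

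From here on, \eqref{eq:SWD} is assumed and $p$ denotes an exponent in $(1+\frac2d,q)$. In particular, $1<p<2$ and $\sup_n\|Z_n\|_p<\infty$. We set
\[
\sigma\coloneqq\E|\eta_{1,0}-1|^p\in(0,\infty),\qquad a_n\coloneqq\E\big[|W_n|_p^p\big]=\sum_y\E[W_n(y)^p].
\]

\begin{thmx}[{von Bahr--Esseen \cite[Theorem 2]{vBE}}]\label{thmx:vBE}
If $D_1,\dots,D_m$ are martingale differences and $1\leq p\leq2$, then $\E|\sum_iD_i|^p\leq2\sum_i\E|D_i|^p$.
\end{thmx}

We also need two standard facts about the simple random walk.

\begin{lem}\label{lem:rw}
For $k\geq1$ and $y,y'\in\Z^d$ whose coordinate sums have the same parity,
\begin{align}
|p_k|_p^p&\leq Ck^{-\frac d2(p-1)},\label{eq:lp}\\
|p_k(\cdot-y)-p_k(\cdot-y')|_1&\leq C|y-y'|k^{-1/2}.\label{eq:tv}
\end{align}
\end{lem}

\begin{proof}
The first bound follows from $|p_k|_1=1$ and $|p_k|_\infty\leq Ck^{-d/2}$, see \cite[Proposition 2.4.4]{LL}. For the second, the triangle inequality reduces us to the case where $y-y'$ is a non-zero sum of two unit steps. The reflection exchanging $y$ and $y'$ is then a symmetry of $\Z^d$. Couple a walk from $y$ with its mirror image until they meet, and let them move together afterwards. The component perpendicular to the mirror is a lazy one-dimensional simple random walk, started one step away from the mirror. It avoids the mirror up to time $k$ with probability at most $Ck^{-1/2}$.
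\end{proof}

The next lemma comes from expanding a partition function at the first site where the disorder is felt.

\begin{lem}\label{lem:linear}
For every finitely supported $g\colon\Z^d\to\R$ and $n\geq1$,
\begin{align}
\E\Big|\sum_xg(x)(Z_n^x-1)\Big|^p&\leq C\sum_{k=1}^n|g*p_k|_p^p,\label{eq:lin1}\\
\E\big[|gW_{0,n}|_p^p\big]&\leq(2+4\sigma)\sum_{k=1}^n|g*p_k|_p^p\,a_{n-k}.\label{eq:lin2}
\end{align}
\end{lem}

\begin{proof}
Since $W_{k-1,n}=Q\operatorname{diag}(\eta_{k,\cdot})W_{k,n}$, we have
\[
Q^{k-1}W_{k-1,n}-Q^kW_{k,n}=Q^k\operatorname{diag}(\eta_{k,\cdot}-1)W_{k,n}.
\]
Summing over $k$ gives, for any bounded column vector $h$,
\[
g(W_{0,n}-Q^n)h=\sum_{k=1}^n\sum_z(g*p_k)(z)\,(\eta_{k,z}-1)\,(W_{k,n}h)(z).
\]
The last factor depends only on the environment after time $k$. Listed in order of decreasing $k$, the finitely many non-zero summands are thus martingale differences. By Theorem~\ref{thmx:vBE},
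\[
\E|g(W_{0,n}-Q^n)h|^p\leq2\sigma\sum_{k=1}^n\sum_z|(g*p_k)(z)|^p\,\E|(W_{k,n}h)(z)|^p.
\]
For $h\equiv1$ the last expectation is $\E[Z_{n-k}^p]\leq C$, which proves \eqref{eq:lin1}. Taking $h=\mathbf 1_{\{y\}}$ and summing over $y$ gives
\[
\E\big[|gW_{0,n}-g*p_n|_p^p\big]\leq2\sigma\sum_{k=1}^n|g*p_k|_p^p\,a_{n-k}.
\]
Now \eqref{eq:lin2} follows from $|u+v|^p\leq2|u|^p+2|v|^p$ and $a_0=1$.
\end{proof}

\section{Approximation of the partition function}\label{sec:approx}

\begin{prop}\label{prop:decay}
Let $0<s<\frac d2(p-1)-1$. Then $\sum_{n\geq0}(1+n)^sa_n<\infty$ and, for all $1\leq\ell\leq n$,
\begin{equation}\label{eq:rate}
\E|Z_n-Z_\ell|^p\leq C\ell^{-s}.
\end{equation}
\end{prop}

\begin{proof}
For $T,k\geq1$, let $\psi_T(k)\coloneqq\E[|W_T*p_k|_p^p]$. We have $W_{T+n}=W_TW_{T,T+n}$. Conditioning on $W_T$ and applying \eqref{eq:lin2} with $g=W_T$ yields the renewal inequality
\begin{equation}\label{eq:renewal}
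a_{T+n}\leq(2+4\sigma)\sum_{k=1}^n\psi_T(k)\,a_{n-k},\qquad n\geq1.
\end{equation}

We first show that its kernel is small for large $T$. With $b\coloneqq W_T*p_1$,
\begin{equation}\label{eq:increment}
Z_{T+1}-Z_T=\sum_yb(y)(\eta_{T+1,y}-1).
\end{equation}
Given $W_T$, integrate out all weights at time $T+1$ except the one at a maximizer of $b$. Jensen's inequality gives $\sigma\E[|b|_\infty^p]\leq\E|Z_{T+1}-Z_T|^p$. This tends to zero as $T\to\infty$, because an $L^p$-bounded martingale converges in $L^p$. Since $|b|_1=Z_T$, H\"older's inequality shows that
\[
\psi_T(1)\leq\E\big[|b|_\infty^{p-1}Z_T\big]\leq\E\big[|b|_\infty^p\big]^{1-1/p}\|Z_T\|_p\longrightarrow0.
\]
By Young's convolution inequality and \eqref{eq:lp}, we have both $\psi_T(k)\leq\psi_T(1)$ and $\psi_T(k)\leq\E[Z_T^p]\,|p_k|_p^p\leq Ck^{-\frac d2(p-1)}$. By dominated convergence, we can therefore fix $T$ such that
\begin{equation}\label{eq:T}
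2^s(2+4\sigma)\sum_{k\geq1}(1+k)^s\psi_T(k)\leq\frac12 .
\end{equation}

Now let $w(n)\coloneqq(1+n/T)^s$ and $\Sigma_N\coloneqq\sum_{n=0}^Nw(n)a_n<\infty$. For $1\leq k\leq n$ we have $w(T+n)\leq2^s(1+k)^sw(n-k)$. Multiply \eqref{eq:renewal} by $w(T+n)$ and sum over $1\leq n\leq N-T$. By \eqref{eq:T}, we get $\Sigma_N-\Sigma_T\leq\frac12\Sigma_N$ for every $N>T$. Hence $\sup_N\Sigma_N\leq2\Sigma_T$, which is the first claim.

Finally, \eqref{eq:increment} holds at every time, so $Z_n-Z_\ell$ is a sum of martingale differences indexed by space-time sites. Theorem~\ref{thmx:vBE} gives
\[
\E|Z_n-Z_\ell|^p\leq2\sigma\sum_{k\geq\ell}\E\big[|W_k*p_1|_p^p\big]\leq2\sigma\sum_{k\geq\ell}a_k\leq C\ell^{-s}.\qedhere
\]
\end{proof}

\section{Lower tail and negative moments}\label{sec:neg}

\begin{lem}\label{lem:neg}
Assume \eqref{eq:SWD} and \eqref{eq:CONC}. Then $\sup_n\E[Z_n^{-t}]<\infty$ for every $t>0$.
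\end{lem}

\begin{proof}
Regard $Z_n$ as a function on $\R^m$ of the $m$ coordinates on which it depends. Then $\log Z_n$ is convex, being the logarithm of a sum of exponentials of affine functions. Moreover, $\partial Z_n/\partial\omega_{k,y}=\beta W_k(y)Z_{k,n}^y$. Since $p\leq2$, Proposition~\ref{prop:decay} gives
\[
\E|\nabla Z_n|^p\leq\sum_{k,y}\E\Big|\frac{\partial Z_n}{\partial\omega_{k,y}}\Big|^p=\beta^p\sum_{k=1}^na_k\,\E[Z_{n-k}^p]\leq C.
\]
We also have $\frac12\leq\E[Z_n\mathbf 1_{\{Z_n\geq1/2\}}]\leq\|Z_n\|_p\,\P(Z_n\geq\frac12)^{1-1/p}$. Together with Markov's inequality, these two bounds provide $c,L>0$, independent of $n$, such that the set
\[
G\coloneqq\big\{v\in\R^m\colon Z_n(v)\geq\tfrac12,\ |\nabla\log Z_n(v)|\leq L\big\}
\]
satisfies $\P(\omega\in G)\geq c$. Take the supremum of the tangent planes at points of $G$,
\[
\Gamma(\omega)\coloneqq\sup_{v\in G}\big\{\log Z_n(v)+\nabla\log Z_n(v)\cdot(\omega-v)\big\}.
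\]
This function is convex and $L$-Lipschitz. It satisfies $\Gamma\leq\log Z_n$ everywhere and $\Gamma\geq-\log2$ on $G$. Apply \eqref{eq:CONC} to $\Gamma/L$, and choose $u_0$ with $Ce^{-u_0^\gamma/C}<c$. Then $G$ meets $\{\Gamma\leq\E[\Gamma]+Lu_0\}$, so $\E[\Gamma]\geq-\log2-Lu_0$. Consequently, for all $u>0$,
\[
\P\big(\log Z_n<-\log2-Lu_0-Lu\big)\leq\P\big(\Gamma<\E[\Gamma]-Lu\big)\leq Ce^{-u^\gamma/C}.
\]
Since $\gamma>1$, the claim follows.
\end{proof}

\section{Approximation of KPZ by SHE (Proof of Proposition~\ref{prop:key})}\label{sec:kpz}

Assume \eqref{eq:SWD} and \eqref{eq:CONC}, and fix $\kappa>0$. As $f$ is bounded with compact support, $|f_n|_1\leq C$ and $|f_n|_p\leq Cn^{-\frac d2+\frac d{2p}}$. By \eqref{eq:xi}, we can fix $p\in(1+\frac2d,q)$ so close to $q$ that
\begin{equation}\label{eq:choice}
n^{1/p}|f_n|_p\leq Cn^{-\xi+\kappa/2}\qquad\text{and}\qquad\frac d2(p-1)-1>q\xi-\kappa .
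\end{equation}

\subsection{Contribution from small times}

\begin{proof}[Proof of \eqref{eq:A}]
Let $\omega'$ be an independent copy of $\omega$, with weights $\eta'$. For a function $Y$ of the environment, let $\rho_{k,y}Y$ be its value when $\omega_{k,y}$ is replaced by $\omega'_{k,y}$.

\smallskip\noindent\textbf{Step 1: resampling.}
List the finitely many sites $(k,y)$ with $k\leq\ell$ on which $F$ depends. Let $\G_i$ be generated by $\G$ and the values of $\omega$ at the first $i$ of them. If $(k,y)$ is the $i$-th site, then $\E[F\,|\,\G_i]-\E[F\,|\,\G_{i-1}]=\E[F-\rho_{k,y}F\,|\,\G_i]$. These martingale differences add up to $A$. By Theorem~\ref{thmx:vBE} and Jensen's inequality,
\begin{equation}\label{eq:ES}
\E|A|^p\leq2\sum_{k=1}^\ell\sum_y\E|F-\rho_{k,y}F|^p.
\end{equation}

\smallskip\noindent\textbf{Step 2: the sum over $y$.}
Fix $k\leq\ell$ and set
\[
\Delta(x,y)\coloneqq|\phi(Z_n^x)-\phi(\rho_{k,y}Z_n^x)|,\qquad H(y)\coloneqq\sum_x\Delta(x,y).
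\]
Note that $\Delta(x,y)=0$ if $|x-y|>n$. H\"older's inequality gives
\[
|F-\rho_{k,y}F|^p\leq H(y)^{p-1}\sum_x|f_n(x)|^p\Delta(x,y).
\]
By translation invariance, $\E[H(y)^{p-1}\Delta(x,y)]=\E[H(0)^{p-1}\Delta(x-y,0)]$. The sum of this quantity over $y$ is $\E[H(0)^p]$, and hence
\begin{equation}\label{eq:transport}
\sum_y\E|F-\rho_{k,y}F|^p\leq|f_n|_p^p\,\E[H(0)^p].
\end{equation}

\smallskip\noindent\textbf{Step 3: the influence of one site.}
The partition function is affine in $\eta_{k,0}$, and
\[
Z_n^x-\rho_{k,0}Z_n^x=(W_{0,k-1}Q)(x,0)\,(\eta_{k,0}-\eta'_{k,0})\,Z_{k,n}^0 .
\]
Since $|\phi'(z)|\leq1+1/z$, it follows that $H(0)\leq MU$, where
\[
M\coloneqq\max_{|x|\leq n}\Big(1+\frac1{Z_n^x}+\frac1{\rho_{k,0}Z_n^x}\Big),\qquad
U\coloneqq\Big(\sum_x(W_{0,k-1}Q)(x,0)\Big)\,|\eta_{k,0}-\eta'_{k,0}|\,Z_{k,n}^0 .
\]
The three factors of $U$ depend on disjoint sets of times, so they are independent. The first has the law of $Z_{k-1}$, as one sees by reading paths backwards from $(k,0)$, and the third has the law of $Z_{n-k}$. Thus $\|U\|_r\leq C$ for each $r\in[1,q)$. Both $Z_n^x$ and $\rho_{k,0}Z_n^x$ have the law of $Z_n$. Bounding the maximum in $M^t$ by a sum, Lemma~\ref{lem:neg} therefore gives $\|M\|_t\leq Cn^{d/t}$ for each $t\geq1$. Choose $t$ so large that $d/t\leq\kappa/2$ and $\frac1r\coloneqq\frac1p-\frac1t>\frac1q$. Then
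\[
\|H(0)\|_p\leq\|M\|_t\|U\|_r\leq Cn^{\kappa/2}.
\]

Combining this with \eqref{eq:ES}, \eqref{eq:transport} and \eqref{eq:choice}, we obtain
\[
\|A\|_p\leq C\ell^{1/p}|f_n|_p\,n^{\kappa/2}\leq Cn^{-\xi+\kappa}(\ell/n)^{1/p}.
\]
This implies \eqref{eq:A}, because $p<2$ and $\ell\leq n$.
\end{proof}

\subsection{Contribution from large times}

\begin{proof}[Proof of \eqref{eq:B}]
Both $p_\ell$ and $\bar\mu$ are probability measures on the sites with the parity of $\ell$. Since $\sum_y|y|^2p_\ell(y)=\ell$, we have $\sum_y|y|p_\ell(y)\leq\sqrt\ell$. Using the Cauchy--Schwarz inequality twice, and then Lemma~\ref{lem:neg},
\[
\sum_y|y|\bar\mu(y)\leq\E\Big[Z_\ell^{-1/2}\Big(\sum_y|y|^2W_\ell(y)\Big)^{1/2}\Big]\leq\E[Z_\ell^{-1}]^{1/2}\sqrt\ell\leq C\sqrt\ell .
\]
Hence, by \eqref{eq:tv},
\[
|\nu*p_k|_1\leq\sum_{y,y'}p_\ell(y)\bar\mu(y')\,|p_k(\cdot-y)-p_k(\cdot-y')|_1\leq C(\ell/k)^{1/2}.
\]
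The field $(Z_{\ell,n}^y)_y$ has the law of $(Z_{n-\ell}^y)_y$, so we may apply \eqref{eq:lin1} to the deterministic function $g=f_n*\nu$. With Young's inequality and $p<2$, this gives
\[
\E|B|^p\leq C|f_n|_p^p\sum_{k=1}^n|\nu*p_k|_1^p\leq C|f_n|_p^p\sum_{k=1}^n(\ell/k)^{p/2}\leq Cn|f_n|_p^p\,(\ell/n)^{p/2}.
\]
Take $p$-th roots and use \eqref{eq:choice}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:R}]
Since $\phi\geq0$ and $|f_n|_1\leq C$, we have $\E|R|\leq C\,\E[\phi(Z_n/Z_\ell)]$. For $u,v>0$ and $r\in[1,2]$, the inequalities $\log z\geq1-1/z$ and $|u-v|\leq u\vee v$ give
\[
\phi(u/v)\leq\frac{(u-v)^2}{uv}\leq\frac{|u-v|^r}{(u\vee v)^{r-1}(u\wedge v)}\leq\Big(\frac{|u-v|}{u\wedge v}\Big)^r .
\]
Let $1\leq r<p$ and $0<s<\frac d2(p-1)-1$. By H\"older's inequality, Lemma~\ref{lem:neg} and \eqref{eq:rate},
\[
\E[\phi(Z_n/Z_\ell)]\leq\E\big[|Z_n-Z_\ell|^r(Z_n^{-r}+Z_\ell^{-r})\big]\leq C\|Z_n-Z_\ell\|_p^r\leq C\ell^{-sr/p}.
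\]
By \eqref{eq:choice}, we can choose $r$ and $s$ such that $sr/p\geq q\xi-\kappa$. This completes the proof of Proposition~\ref{prop:key}, and hence of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
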